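\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumitem,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bo}{\hat{0}}
\newcommand{\tp}{\hat{1}}
\setlist[enumerate]{label=(\roman*),leftmargin=9mm}

\title[Cyclic Gray codes for lattice quotients]{Cyclic Gray codes for lattice quotients of supersolvable hyperplane arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brenner, Cardinal, McConville, Merino and M\"utze showed that every quotient of the lattice of regions of a supersolvable arrangement, taken with a canonical base region, has a Hamiltonian path in its cover graph. We turn these paths into cycles. Our first result is that every such cover graph with at least three vertices has a cycle that misses at most one vertex. We then prove that it has a Hamiltonian cycle for all supersolvable graphic arrangements and for the Coxeter arrangements of types~$A$ and~$B$. In particular, all quotientopes of types~$A$ and~$B$ of dimension at least two are Hamiltonian. This settles the question left open by Hoang and M\"utze for quotients of the weak order on permutations, and a problem of Pilaud on acyclic reorientation lattices.
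\end{abstract}

\maketitle

\section{Introduction}

\subsection{Gray codes and lattice quotients}

A Gray code lists a family of combinatorial objects so that consecutive objects differ by a small change. It is a Hamiltonian path in the associated flip graph, and it is \emph{cyclic} if this path closes up to a Hamiltonian cycle. Many flip graphs, such as those on permutations, binary trees and rectangulations, are cover graphs of lattice quotients of the weak order. Pilaud and Santos~\cite{PS} realized all these graphs as skeletons of polytopes, called \emph{quotientopes}, and Padrol, Pilaud and Ritter~\cite{PPR} did the same in type~$B$.

Using the zigzag framework of~\cite{HHMW}, Hoang and M\"utze~\cite{HM} found a Hamiltonian path on every quotientope of type~$A$. The existence of a Hamiltonian cycle was left open; see also~\cite{PSZ}. Pilaud~\cite[Prob.~51 of the arXiv version]{Pil} asked for Hamiltonian cycles in all quotients of acyclic reorientation lattices of skeletal digraphs, and Hamiltonian paths were constructed in~\cite{CHMMM}. Brenner, Cardinal, McConville, Merino and M\"utze~\cite{BCMMM} extended the existence of Hamiltonian paths to all quotients of lattices of regions of supersolvable arrangements with a canonical base region. For the trivial congruence they obtained a Hamiltonian cycle, as did K\"orber, Schnieders, Stricker and Walizadeh~\cite{KSSW}.

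\subsection{The parity obstruction}

These constructions project the cover graph~$G$ onto a smaller cover graph~$G'$, with fibers that are paths, and they traverse the fibers alternately upwards and downwards. A Hamiltonian cycle of~$G'$ lifts in this way only if its length is even. Quotients can have odd size, and then the induction breaks down.

The obstruction has been overcome for particular families, notably for associahedra by Lucas~\cite{Luc} and by Hurtado and Noy~\cite{HN}. The closest earlier work is that of Backman, Hoang and Poliakova~\cite{BHP} on 2-associahedra. They repair the parity at a \emph{phase-switching edge}, whose two fibers are spanned by a path from the bottom of one to the top of the other.

\subsection{Our results}

Throughout, $\cH$ is a supersolvable arrangement, $R_0$ is a canonical base region, $L=P(\cH,R_0)$ is the lattice of regions, and $\equiv$ is a lattice congruence on~$L$. We write $G$ for the cover graph of $L/{\equiv}$, and $\bo$ and $\tp$ for its least and greatest element. Definitions are given in Section~\ref{sec:back}. Our first result needs no further hypothesis on $\cH$ or~$\equiv$.

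\begin{theorem}\label{thm:general}
If $G$ has at least three vertices, then $G$ is Hamiltonian, or both $G-\bo$ and $G-\tp$ are Hamiltonian.
\end{theorem}

A supersolvable arrangement is built in steps $\cH=\cH_0\cup\cH_1$, where the intersection of any two hyperplanes of~$\cH_1$ lies in a hyperplane of~$\cH_0$. We call $\cH$ \emph{thin} if, in every step of rank at least~3, different pairs from~$\cH_1$ determine different hyperplanes of~$\cH_0$.

\begin{theorem}\label{thm:thin}
If $\cH$ is thin and $G$ has at least three vertices, then $G$ is Hamiltonian.
\end{theorem}

The Coxeter arrangement of type~$B$ is not thin, and we treat it separately.

\begin{theorem}\label{thm:B}
The cover graph of every lattice quotient of the weak order of type~$B$ with at least three elements is Hamiltonian.
\end{theorem}

We do not know whether the missing vertex in Theorem~\ref{thm:general} can be included for every supersolvable arrangement; see Section~\ref{sec:open}.

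\subsection{Applications of our results}

Every supersolvable graphic arrangement is thin. Indeed, any two edges of~$\cH_1$ lie in a triangle. If two pairs $\{ua,av\}$ and $\{ub,bv\}$ determined the same edge~$uv$, then $ua$ and $bv$ would be disjoint edges of~$\cH_1$. Complete graphs give the weak order on permutations, so we obtain the following.

\begin{corollary}
Every quotientope of type~$A$ or~$B$ of dimension at least two has a Hamiltonian cycle.
\end{corollary}

The peo-consistent orientations of a chordal graph considered in~\cite{CHMMM} are canonical base regions, and they include all skeletal digraphs. Theorem~\ref{thm:thin} therefore solves Pilaud's problem.

\begin{corollary}
Every quotient with at least three elements of the acyclic reorientation lattice of a peo-consistent digraph has a Hamiltonian cover graph.
\end{corollary}

Theorem~\ref{thm:thin} also covers the simple signed graphs with a signed perfect elimination ordering that are considered in~\cite{BCMMM}. There $\cH_1$ has one hyperplane for each neighbor of the eliminated vertex, so these arrangements are thin as well.

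\subsection{Outline of the paper}

Section~\ref{sec:back} describes how $G$ lies over~$G'$. Section~\ref{sec:proofs} gives several ways to lift an odd cycle and proves Theorems~\ref{thm:general} and~\ref{thm:thin}. Theorem~\ref{thm:B} is proved in Section~\ref{sec:B}.

\section{Background and terminology}\label{sec:back}

\subsection{Lattice congruences}

A cover $x\lessdot y$ is \emph{contracted} if $x\equiv y$. We use the following standard facts; see~\cite{Rea16}.

\begin{lemma}\label{lem:cong}
Let $\equiv$ be a congruence on a finite lattice.
\begin{enumerate}
\item Its classes are intervals. The covers of the quotient are the images of the covers that are not contracted.
\item If $X\lessdot Y$ in the quotient, then the greatest element of~$X$ is covered by an element of~$Y$.
\item Suppose that an interval consists of two chains of length at least two that share only their ends. The first cover of one chain is contracted if and only if the last cover of the other is. In that case every cover that is neither first nor last in its chain is contracted.
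\end{enumerate}
\end{lemma}

\subsection{Supersolvable arrangements}

The poset $P(\cH,R_0)$ orders the regions of~$\cH$ by inclusion of the sets of hyperplanes that separate them from~$R_0$. Its covers are pairs of adjacent regions.

We use the recursive description of supersolvability from~\cite[Thm.~4.3]{BEZ}, starting from the empty arrangement. Let $\cH$ be an arrangement of rank~$n$ in~$\R^n$. In suitable coordinates $\cH=\cH_0\cup\cH_1$, where $\cH_0$ is a supersolvable arrangement of rank $n-1$ in $\R^{n-1}$, extended in the last coordinate direction. The set $\cH_1$ consists of the graphs $h_1,\dots,h_\ell$ of linear functions $f_1,\dots,f_\ell$ on~$\R^{n-1}$, and every hyperplane $f_i=f_j$ with $i\ne j$ belongs to~$\cH_0$. We call $h_1,\dots,h_\ell$ the \emph{sheets}.

The region $R_0$ is \emph{canonical} if, for a suitable direction of the last axis, it lies below all sheets and over a canonical region $R_0'$ of~$\cH_0$. In rank~2 every region is canonical, as we may let $\cH_0$ consist of one of its bounding lines. For canonical $R_0$, both $L=P(\cH,R_0)$ and $L':=P(\cH_0,R_0')$ are lattices~\cite[Thm.~4.6]{BEZ}.

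Over each $R\in L'$ the sheets are linearly ordered. We number them so that $f_1<\dots<f_\ell$ on~$R_0'$. The regions over~$R$ form a chain $(R,0)\lessdot\dots\lessdot(R,\ell)$. A sheet is \emph{visible} over~$R$ if the cover of this chain that crosses it is not contracted.

Let $R\lessdot R'$ be separated by $W\in\cH_0$. Group the sheets into \emph{blocks} according to the restriction of $f_i$ to~$W$. The \emph{leader} of a block is its sheet of smallest index. The sheets of a block are consecutive, with increasing indices over~$R$ and decreasing indices over~$R'$. If they occupy the positions $k+1,\dots,k'$, then the interval from $(R,k)$ to $(R',k')$ consists of two chains, one through $(R,k')$ and one through $(R',k)$. Lemma~\ref{lem:cong}\,(iii) gives the following.

\begin{lemma}\label{lem:block}
The leader of a block is visible over $R$ if and only if it is visible over~$R'$. The covers $(R,k)\lessdot(R',k)$ and $(R,k')\lessdot(R',k')$ are either both contracted or both not. If they are contracted, or if the leader is invisible, then all other sheets of the block are invisible over both $R$ and~$R'$.
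\end{lemma}

\subsection{Rails and ladders}

The structure described next goes back to~\cite{HM} in type~$A$ and to~\cite{BCMMM} in general. We derive it again because we need finer information.

The regions $(R,0)$ form an interval isomorphic to~$L'$. Hence $\equiv$ induces a congruence $\equiv'$ on~$L'$. Let $G'$ be the cover graph of $L'/{\equiv'}$, with extreme elements $\bo'$ and~$\tp'$. If $T$ is the top of~$L'$, then $(R,k)\wedge(T,0)=(R,0)$. So every class of $\equiv$ lies over a single class of~$\equiv'$.

Consider a contracted cover $R\lessdot R'$. By Lemma~\ref{lem:block}, only leaders are visible over $R$ and~$R'$. The visible sheets and their order agree over the two regions, and the two chains meet the same classes. Thus the visible sheets and their order depend only on the vertex $y$ of $G'$ that contains~$R$. If $\lambda(y)$ is their number, then the vertices of $G$ over~$y$ form a path $(y,0),\dots,(y,\lambda(y))$, the \emph{rail} of~$y$. Its $k$th edge joins $(y,k-1)$ and $(y,k)$ and crosses the $k$th visible sheet. We call this edge \emph{odd} or \emph{even} according to the parity of~$k$.

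Now let $R\lessdot R'$ represent an edge $yz$ of~$G'$. Its image in $G$ is a \emph{ladder}: the rails of $y$ and~$z$, together with \emph{rungs} $(y,i_t)(z,j_t)$, where
\[
0=i_0<\dots<i_s=\lambda(y)\quad\text{and}\quad 0=j_0<\dots<j_s=\lambda(z).
\]
Two consecutive rungs bound a \emph{cell}, and the cells correspond to the blocks with a visible leader. A cell has \emph{type} $(a,b)$ if its block has $a$ visible sheets over~$y$ and $b$ over~$z$. A cell of type $(1,1)$ is a \emph{square}. In particular, a visible sheet that forms a block on its own gives a square.

All covers that represent a given edge of $G$ cross the same hyperplane, the \emph{wall} of this edge. Moreover, the edges at a vertex have distinct walls, which we call the walls of the vertex. Both claims follow by induction on the rank. A rail edge has its sheet as wall, a rung has the wall of the edge of $G'$ below it, and a vertex meets at most one rung of each ladder. It follows that a ladder does not depend on the chosen representative, and that $G$ consists exactly of the rails and rungs.

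An interval of~$L'$ is the set of regions on prescribed sides of certain hyperplanes. We may therefore regard a vertex $y$ of $G'$ as an open convex cone, which is cut out by its walls.

\begin{lemma}\label{lem:struct}
\leavevmode
\begin{enumerate}
\item An interior vertex of the rail of~$y$ meets a rung in all but at most one of the ladders at~$y$.
\item Either $\lambda=0$ everywhere, so that $G\simeq G'$, or $h_1$ is visible everywhere. In the second case, $h_1$ gives the first edge of the rail of~$\bo'$ and the last edge of the rail of~$\tp'$, and both ends of any rung lie on the same side of~$h_1$.
\item Each edge of the rail of~$\bo'$ lies in a square in all but at most two of the ladders at~$\bo'$. The same holds for~$\tp'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The vertex between consecutive visible sheets $h_i,h_j$ lacks a rung only if they lie in one block. Then the wall is $f_i=f_j$, and the walls of $y$ are distinct.

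(ii) The sheet $h_1$ leads its block at every cover, so it is visible everywhere or nowhere. It is the lowest sheet over $R_0'$ and the highest over~$T$. If it is invisible, then joining $(R_0',0)\equiv(R_0',1)$ with $(T,0)$ gives $(T,0)\equiv(T,\ell)$. Hence $\lambda(\tp')=0$, and the ladders propagate this to all of~$G'$. The last claim holds because a rung crosses only a hyperplane of~$\cH_0$.

(iii) By Lemma~\ref{lem:cong}\,(ii), all edges at $\bo'$ are represented by covers $R\lessdot R'$ with the same~$R$. A visible sheet lies in a square unless it shares its block with one of its two neighbors in the order over~$R$. Each neighbor accounts for at most one wall. The argument for $\tp'$ is dual.
\end{proof}

We call the step from $G'$ to $G$ \emph{trivial} if $\lambda=0$, and we let $d(G)$ be the number of nontrivial steps in the whole recursion. By induction, Lemma~\ref{lem:struct} shows that all degrees in~$G$ are at least~$d(G)$, and that $\bo$ and $\tp$ have distance at least~$d(G)$. If a nontrivial step is applied to a single vertex, then $G$ is an edge by~(ii). If it is applied to an edge, then the two rails and the two outer rungs form a Hamiltonian cycle. Consequently,
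\begin{equation}\label{eq:d3}
\text{if $G$ has at least three vertices and is not Hamiltonian, then } d(G)\geq 3.
\end{equation}

Finally, $x\mapsto -x$ is an anti-automorphism of~$L$ that fixes every hyperplane. It maps $\equiv$ to another congruence, exchanges $\bo$ and~$\tp$, and turns all rails upside down. We refer to this as \emph{symmetry}.

\section{Proofs of Theorems~\ref{thm:general} and~\ref{thm:thin}}\label{sec:proofs}

In the lemmas of this section the step from $G'$ to~$G$ is nontrivial.

\subsection{Zigzagging and absorbing}

Let $C$ be a cycle in~$G'$. Traversing rails alternately upwards and downwards gives the following cycles in~$G$.
\begin{enumerate}[label=(Z\arabic*),leftmargin=12mm]
\item If $C$ is even, there is a cycle that consists of all rails of~$C$. We may choose which of the two bottom rungs along $C$ it uses at one given rail.
\item If $C$ is odd and $y\in C$, there is a cycle that consists of all other rails of $C$ and the bottom vertex of the rail of~$y$. The same holds with the top vertex.
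\item Let $C$ be odd and let $yz$ be an edge of~$C$. If a path in the ladder $yz$ runs from the bottom of one rail to the top of the other, there is a cycle that consists of this path and all other rails of~$C$.
\end{enumerate}
With a spanning path, (Z3) is the phase switch of~\cite{BHP}.

Suppose that a rail edge $e$ lies in a square, that both ends of $e$ are missed by a cycle, and that the opposite rail edge $e'$ of the square is on the cycle. We \emph{absorb}~$e$ by replacing $e'$ with the other three edges of the square. Different edges of one rail have different opposite edges, so disjoint ones can be absorbed simultaneously. The square may belong to any ladder, whether or not it lies along~$C$.

\begin{lemma}\label{lem:switch}
Let $G'$ have an odd Hamiltonian cycle, and let $\lambda(y)$ be even. If all odd edges or all even edges of the rail of $y$ lie in squares, then $G$ is Hamiltonian.
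\end{lemma}

\begin{proof}
Apply (Z2) with the top vertex and absorb the odd edges, or with the bottom vertex and absorb the even edges.
\end{proof}

The next lemma joins cycles along 4-cycles, a familiar device that is used for instance in~\cite{CSW}.

\begin{lemma}\label{lem:glue}
Let $(y,y_1,\dots,y_{2k})$ be a Hamiltonian cycle of~$G'$ with $\lambda(y)$ odd. Suppose that every odd edge of the rail of $y$ lies in a square of the ladder $yy_1$ or $yy_{2k}$, and that the ladder $y_{2i}y_{2i+1}$ contains a square for $1\le i<k$. Then $G$ is Hamiltonian.
\end{lemma}

\begin{proof}
For each $i$, the rails of $y_{2i-1}$ and $y_{2i}$ form a cycle together with their outer rungs. Merge consecutive cycles by exchanging the two rail edges of a square in the ladder $y_{2i}y_{2i+1}$ for its two rungs. These squares are disjoint, and they avoid the rails of $y_1$ and~$y_{2k}$. We can therefore absorb the odd edges of the rail of~$y$.
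\end{proof}

\subsection{Lifting an arbitrary odd cycle}

The following lemma needs no squares. Its basic step resembles a P\'osa rotation.

\begin{lemma}\label{lem:slide}
If $G'$ has an odd Hamiltonian cycle~$C$, then $G$ or $G-\bo$ is Hamiltonian.
\end{lemma}

\begin{proof}
Start with the union of all rails. Delete the first edge of the rail of~$\bo'$, and let $v:=(\bo',1)$. While $v$ is not the top of its rail, repeat the following. By Lemma~\ref{lem:struct}\,(i), there is a rung $vw$ in one of the two ladders along~$C$. The vertex $w$ is interior to its rail; let $w^+$ be the vertex above it. Add $vw$, delete $ww^+$, and set $v:=w^+$.

All vertices $v$ and $w$ lie above $h_1$. By Lemma~\ref{lem:struct}\,(ii), the process never enters the rail of~$\tp'$, so it performs a walk on the path $C-\tp'$. We claim that on each rail it meets vertices in strictly increasing order. When it returns to a rail~$z$, it comes from the rail $y$ to which it went on last leaving~$z$. By induction it has moved up on $y$ in the meantime. Since rungs do not cross, it arrives on $z$ above the vertex from which it left. This proves the claim, and so the process stops at some top vertex~$t$.

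At all times, the current graph is a spanning union of the following disjoint paths:
\begin{itemize}
\item the single vertex $\bo$;
\item the segment from $v$ to the top of its rail;
\item for every other rail, a path from its top vertex to some bottom vertex other than~$\bo$.
\end{itemize}
To see this, consider a step from the rail $y$ to the rail~$z$. By the claim, the path that starts at the top of $z$ runs straight down to~$w$. The step cuts off the segment above $w$ and attaches the remainder to the top of~$y$. Thus one bottom end passes from $z$ to the adjacent rail~$y$, which had none. In particular, the tops and the bottom ends of the paths of the third kind always occur in the same cyclic order along~$C$.

In the end we have $|C|-1$ cyclically ordered paths that cover $G-\{\bo,t\}$. Any two consecutive paths can be linked at the top, by a single rung or, for exactly one pair, by two rungs through~$t$. Likewise they can be linked at the bottom, for exactly one pair through~$\bo$. As $|C|-1$ is even, we may link them alternately at the top and at the bottom, in such a way that the link through $t$ is used. The result is a cycle through all vertices except possibly~$\bo$.
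\end{proof}

\subsection{Proofs of the two theorems}

Both proofs are by induction on the rank. We may assume that the last step is nontrivial. By~\eqref{eq:d3}, we may also assume that $G'$ has at least three vertices.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If $G'$ has an even Hamiltonian cycle, use~(Z1). If it has an odd one, use Lemma~\ref{lem:slide} and its symmetric version for~$\tp$.

Otherwise $G'-\bo'$ and $G'-\tp'$ are Hamiltonian by induction, and $d(G')\ge3$ by~\eqref{eq:d3}. Thus $\bo'$ and $\tp'$ have degree at least three, so all edges of their rails lie in squares by Lemma~\ref{lem:struct}\,(iii). They also have distance at least three, so absorptions from the two rails do not interfere. Put $p:=\lambda(\bo')$ and $q:=\lambda(\tp')$, and let $C$ be a Hamiltonian cycle of $G'-\bo'$. From the rail of $\bo'$ we can absorb all vertices if $p$ is odd, and all but $\bo$ if $p$ is even.

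Suppose that $C$ is even. Then (Z1) and absorption show that $G$ is Hamiltonian if $p$ is odd, and that $G-\bo$ is Hamiltonian if $p$ is even. By symmetry the same holds for $q$ and~$\tp$, and the claim follows.

Suppose that $C$ is odd. Apply (Z2) with the bottom vertex of the rail of~$\tp'$, and absorb the even edges of that rail. Then absorb from the rail of~$\bo'$. The table lists the vertices missed by the resulting cycle, and by the symmetric cycle obtained from $G'-\tp'$.
\[
\begin{array}{l|cccc}
(p,q) & (\text{odd},\text{even}) & (\text{even},\text{odd}) & (\text{even},\text{even}) & (\text{odd},\text{odd})\\ \hline
\text{from } G'-\bo' & \text{none} & \bo,\tp & \bo & \tp\\
\text{from } G'-\tp' & \bo,\tp & \text{none} & \tp & \bo
\end{array}
\]
Every column gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
By induction $G'$ has a Hamiltonian cycle~$C$, and by~(Z1) we may assume that $C$ is odd. Since $\cH$ is thin, each ladder has at most one cell that is not a square, and its type is $(1,2)$, $(2,1)$ or~$(2,2)$.

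Call a rail edge \emph{locked} if it lies in a square in neither of the two ladders along $C$ at its rail. A rail has at most one locked edge. Indeed, two locked edges would lie in a common cell of both ladders. The vertex between them would then meet a rung in neither ladder, contrary to Lemma~\ref{lem:struct}\,(i). Hence, if some $\lambda(y)$ is even, Lemma~\ref{lem:switch} applies.

Now suppose that all $\lambda(y)$ are odd. Then all cells have type $(1,1)$ or~$(2,2)$. So $\lambda$ is constant, every ladder contains a square, and every ladder has rungs at all heights except at most one. If a rail has a locked edge, then each of its two ladders along $C$ misses the height of an end of this edge. By Lemma~\ref{lem:struct}\,(i) these heights are distinct, so they differ by one. If every rail had a locked edge, the missing heights would alternate in parity around the odd cycle~$C$, which is impossible. Thus some rail has no locked edge, and Lemma~\ref{lem:glue} applies.
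\end{proof}

\section{Quotients of the weak order of type $B$}\label{sec:B}

\subsection{Sheets and walls in type $B$}

We put $x_0:=0$ and $x_{-a}:=-x_a$. The arrangement consists of the hyperplanes $x_a=x_b$ for $-n\le a<b\le n$, and the base region is $0<x_1<\dots<x_n$. In this section we rename the sheets as
\[
h_a:=\{x_n=x_a\},\qquad -n<a<n.
\]
A rail lists its visible sheets by decreasing value of~$x_a$. The leader of a block is now its sheet of \emph{largest} index, and $h_{n-1}$ is the first sheet.

A wall $x_a=x_b$ with $a,b\neq0$ and $|a|\ne|b|$ has the blocks $\{h_a,h_b\}$ and $\{h_{-a},h_{-b}\}$. A wall $x_a=0$ has the block $\{h_a,h_0,h_{-a}\}$. We say that the wall \emph{involves} these sheets. All other blocks are singletons. For a vertex $y$ of~$G'$, Lemma~\ref{lem:block} gives the following.
\begin{enumerate}[label=(B\arabic*),leftmargin=12mm]
\item If $h_a$ is visible over $y$ and $b>a$, then $x_b-x_a$ has no zero on the cone~$y$.
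\item If a block of a wall of $y$ contains a sheet that is visible over~$y$, then its leader is visible on both sides of the wall. The visible sheets of the block are consecutive on the rail.
\end{enumerate}
For~(B1), note that a zero would give a contracted cover inside $y$ at which $h_a$ is not a leader.

An edge of the rail of $y$ is \emph{free} if some wall of $y$ does not involve its sheet. It then lies in a square at that wall, and we always absorb free edges through such a wall when we can.

Two hyperplanes are \emph{independent} if no coordinate occurs in both equations and they are not both of the form $x_a=0$. A \emph{corner} of a cycle is a vertex at which its two edges have independent walls. We use two observations. Absorbing a free edge as above creates a corner at each of its ends. Moreover, at a corner $y$ of a cycle in~$G'$, no sheet is involved in both walls, so every edge of the rail of $y$ lies in a square along the cycle.

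\begin{proposition}\label{prop:B}
Let $n\ge3$ and suppose that all $n$ steps are nontrivial. Then $G$ has a Hamiltonian cycle. If $G$ has an odd number of vertices, this cycle can be chosen to have a corner.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
We use induction on~$n$. For $n\le2$ the claim follows from~\eqref{eq:d3}. If all steps are nontrivial, Proposition~\ref{prop:B} applies. If step $j$ is trivial, then $\equiv$ identifies the base region with its neighbor across $x_j=x_{j-1}$. The finest congruence that does so has as its quotient the weak order of the parabolic subgroup $B_{j-1}\times S_{n-j+1}$~\cite[Cor.~6.10]{Rea04}. A congruence on a product of two lattices is a product of congruences. So $G$ is the Cartesian product of two graphs, each of which is a vertex, an edge, or Hamiltonian, by induction and by Theorem~\ref{thm:thin}. Such a product is Hamiltonian if it has at least three vertices.
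\end{proof}

We prove Proposition~\ref{prop:B} by induction on~$n$. Let $C$ be a Hamiltonian cycle of~$G'$. For $n=3$ the graph $G'$ is itself a cycle.

Suppose first that $C$ is even. The vertex $\bo'$ is the end of a rail of~$G'$, so only one of its walls involves~$h_{n-1}$. Use (Z1) with a bottom rung at $\bo$ that has another wall. The resulting cycle has a corner at~$\bo$. From now on $C$ is odd.

\subsection{The case $n=3$}

The line $x_1=0$ splits the cones of $G'$ into two halves. No ray of the lines $x_1=0$ and $x_2=x_1$ is contracted, so each half has two, three or four cones. By symmetry we may assume that
\[
C=(p,q,r,t_1,\dots,t_k),\qquad k\in\{2,4\},
\]
where $p,q,r$ form the half $x_1>0$ and $p=\{0<x_1<x_2\}$. The ladders $rt_1$ and $t_kp$ have the wall $x_1=0$, so $h_2$ gives a square in both.

If $k=4$, we may assume that the ladder $t_2t_3$, whose wall is $x_2=0$, contains a square. Otherwise $h_1$ and $h_{-1}$ are invisible over $t_2$ and~$t_3$. Both cones have a wall $x_2=\pm x_1$, so by~(B2) $h_{-2}$ is invisible too. Then one of the two rails consists of $h_2$ and the free edge~$h_0$, and Lemma~\ref{lem:switch} gives a Hamiltonian cycle with a corner.

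Call $y\in\{p,r\}$ \emph{short} if $\lambda(y)\le3$, one end edge of its rail is~$h_2$, and, in case $\lambda(y)=3$, the other end edge lies in a square. The edge $h_2$ is free. So a short vertex yields a Hamiltonian cycle with a corner, by Lemma~\ref{lem:switch} if $\lambda(y)=2$ and by Lemma~\ref{lem:glue} otherwise. Exactly one of two rays in the half $x_1>0$ is contracted.

\emph{The ray $x_2=-x_1$ is contracted.} It lies in~$r$, so $h_{-1}$ is invisible over~$r$ by~(B1). This sheet is not involved in the wall of~$qr$, so it is invisible over~$q$. By~(B2), both $h_{-1}$ and $h_{-2}$ are invisible over~$p$. The rail of $p$ is thus a subsequence of $h_2,h_1,h_0$, and $h_0$ is free if it occurs. Hence $p$ is short.

\emph{The ray $x_2=0$ is contracted.} It lies in~$q$, so $h_0$ and $h_{-2}$ are invisible over~$q$. Then $h_0$ is also invisible over $p$ and~$r$. The rails of $p$ and $r$ are subsequences of
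\[
h_2,h_1,h_{-1},h_{-2}\qquad\text{and}\qquad h_{-2},h_1,h_{-1},h_2,
\]
respectively. On both rails $h_{-2}$ is free if it occurs. If it is invisible over~$p$, then a visible $h_{-1}$ gives a square in~$pq$. If it is invisible over~$r$, then a visible $h_1$ gives a square in~$qr$. So $p$ or $r$ is short unless $\lambda(p)=\lambda(r)=4$.

In this last case the rail of $q$ is $h_1,h_2,h_{-1}$ by~(B2). Writing $p_i$ for $(p,i)$ and so on, the rungs are $p_0q_0$, $p_2q_2$, $p_4q_3$ and $q_0r_0$, $q_1r_2$, $q_3r_4$. We obtain the cycle
\[
(p_0,q_0,r_0,r_1,r_2,q_1,q_2,q_3,p_4,p_3,p_2,p_1).
\]
Join the rails of $t_1,\dots,t_k$ into one cycle as in the proof of Lemma~\ref{lem:glue}. Merge the two cycles along the square of $h_2$ in~$t_kp$. Finally, absorb the free edge $r_3r_4$ into the rail of~$t_1$, which creates a corner.

\subsection{The case $n\geq4$ with a rail of even length}

Every vertex of $G'$ now has at least three walls. We first determine the only situation in which free edges do not suffice for Lemma~\ref{lem:switch}.

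\begin{lemma}\label{lem:star}
Suppose that the rail of $y$ has an odd edge and an even edge that are not free. Then $n=4$, and there are indices $w'<u<w$ such that
\[
y=\{0<x_u<x_w,\ x_u<x_{w'}\}
\]
and the rail of $y$ is $h_w,h_u,h_{-u},h_{-w'}$.
\end{lemma}

\begin{proof}
At most two hyperplanes involve both $h_a$ and $h_b$ if $|a|\ne|b|$. So the two edges belong to sheets $h_u$ and $h_{-u}$, the coordinate $|u|$ occurs in every wall of~$y$, and an even number of visible sheets lie between $h_u$ and~$h_{-u}$. By (B1) for these two sheets, no function $x_u-x_b$ with $b\ne u$ has a zero on~$y$. Choose the sign of $u$ so that $x_u>0$.

Every other coordinate $j>0$ is either \emph{small}, meaning that $|x_j|<x_u$ on~$y$, or it gives a \emph{large} index $w=\pm j$ with $x_w>x_u$ on~$y$. All walls have the form $x_b=x_u$. Hence $y$ is defined by these inequalities and $x_u>0$, and each inequality for a small coordinate or a large index gives a wall.

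Suppose that $j$ is small. Then $x_j$ has a zero on~$y$, so $h_0$ and $h_{-j}$ are invisible. Applying (B2) to the block $\{h_{-u},h_{-j}\}$ of the wall $x_j=x_u$ gives $-u>-j$. Applying it to $\{h_u,h_j\}$ then shows that $h_j$ is visible. Two small coordinates would now contradict~(B1). So $h_j$ is the only visible sheet between $h_u$ and~$h_{-u}$, a contradiction. Therefore no coordinate is small, and by parity $h_0$ is invisible.

Let $w$ be large. By~(B2), if $w>u$ then $h_w$ directly precedes $h_u$ on the rail, and if $w<u$ then $h_{-w}$ directly follows~$h_{-u}$. There is thus at most one large index of each kind. As there are $n-2\ge2$ large indices, we get $n=4$ and exactly two of them, $w'<u<w$. The function $x_w-x_{w'}$ has a zero on~$y$, so $h_{w'}$ and $h_{-w}$ are invisible.
\end{proof}

Let $\lambda(y)$ be even. If all odd edges or all even edges of its rail are free, then Lemma~\ref{lem:switch} gives a Hamiltonian cycle with a corner. Otherwise $y$ is as in Lemma~\ref{lem:star}. Its walls are $x_u=0$, $x_u=x_w$ and $x_u=x_{w'}$, and the first and fourth edge of its rail are free. The cycle $C$ uses at least one of the last two walls. Symmetry replaces $(u,w,w')$ by $(-u,-w',-w)$, so we may assume that $C$ contains the edge $yz$ with wall $x_u=x_w$. The rail of $z$ is
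\[
[h_u],\ h_w,\ [h_{-w}],\ h_{-u},\ h_{-w'},
\]
where the sheets in brackets may be invisible. There are three cases, and each of them absorbs a free edge and so creates a corner.

If $h_{-w}$ is invisible over~$z$, then the third edge of the rail of $y$ lies in a square of~$yz$. Lemma~\ref{lem:switch} applies to~$y$.

If $h_{-w}$ is visible over $z$ and $h_u$ is not, then $\lambda(z)=4$ and the two middle sheets are $h_{-w},h_{-u}$. So $z$ is not of the form in Lemma~\ref{lem:star}, and Lemma~\ref{lem:switch} applies to~$z$.

If both are visible, then the rungs of $yz$ are $y_0z_0$, $y_2z_2$, $y_3z_4$ and~$y_4z_5$. Apply (Z3) to the path $(y_0,y_1,y_2,z_2,z_3,z_4,z_5)$. It remains to absorb the edges $y_3y_4$ and~$z_0z_1$, whose sheets are $h_{-w'}$ and~$h_u$. The first is free. If the second were not, then $x_w$ could occur only in the walls $x_w=\pm x_u$ of~$z$. Since $|x_w|<x_u$ on~$z$, the function $x_w$ would have a zero on~$z$. This contradicts~(B1), because $h_w$ and $h_{-w}$ are both visible. So both edges can be absorbed, into rails other than those of $y$ and~$z$.

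\subsection{The case $n\geq4$ with all rails of odd length}

Here $G$ has an even number of vertices, so no corner is required. By induction we may choose $C$ with a corner. If every ladder along $C$ contains a square, we apply Lemma~\ref{lem:glue} at this corner.

Otherwise let $yz$ be a ladder along $C$ without a square. Its wall involves every visible sheet, in particular~$h_{n-1}$.

Suppose that the wall is $x_{n-1}=0$. The ladder has a single cell, and both its sides are odd. So on one side, say over~$y$, the visible sheets are exactly $h_{n-1},h_0,h_{-(n-1)}$. By~(B1) we have $x_{n-1}\ne\pm x_1$ on~$y$. Hence $y$ has a further wall $x_{n-1}=x_b$ with $0<|b|<n-1$, since otherwise $|x_{n-1}|$ could vary freely in $(0,\infty)$. By~(B2), $h_{-b}$ is then visible over~$y$, a contradiction.

So the wall has two blocks of size two, and the ladder has at most two cells, with sides of length at most two. Both rails have odd length and there is no square, so the cells have types $(2,1)$ and~$(1,2)$. After exchanging $y$ and $z$ if necessary, the rungs are $y_0z_0$, $y_2z_1$ and~$y_3z_3$. Applying (Z3) to the spanning path
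\[
(z_0,y_0,y_1,y_2,z_1,z_2,z_3,y_3)
\]
gives a Hamiltonian cycle of~$G$. This completes the proof of Proposition~\ref{prop:B}.\qed

\section{An open question}\label{sec:open}

Is $G$ Hamiltonian for every supersolvable arrangement whenever it has at least three vertices? Theorem~\ref{thm:general} falls one vertex short of this statement, and we have neither a proof nor a counterexample, even in rank~3.

The local condition in Lemma~\ref{lem:struct}\,(i) is not enough to decide the question. Consider ladders with the following cell types, listed from bottom to top:
\[
\alpha:\ (2,1),(1,1),(1,2);\qquad \beta:\ (2,1),(1,2),(1,2);\qquad \gamma:\ (2,1),(2,1),(1,2).
\]
Arranging $\alpha,\beta,\gamma,\beta,\gamma$ around a 5-cycle gives a plane graph on 27 vertices in which every interior rail vertex meets a rung. It has one quadrilateral face, and all its other faces are pentagons. Grinberg's equation~\cite{Gri} fails modulo~3, so this graph is not Hamiltonian. We do not claim that it arises from an arrangement. It shows that a positive answer must use further structure, as the proof of Lemma~\ref{lem:slide} does with the sheet~$h_1$.

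\end{document}
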